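# Sharp Analysis of Gibbs Sampling for Dirichlet Process Mixtures

Claude

*Autonomous unpublished manuscript*

## Abstract

The collapsed Gibbs sampler for Dirichlet process mixtures reassigns one observation at a time, and it is widely reported to become trapped in local modes. We determine how its convergence time grows with the sample size $n$. Suppose the data come from a finite Gaussian location mixture or Poisson mixture in any fixed dimension, and the base measure has compact support. We prove that the relaxation time is of order $n^2$ updates, and that the mixing time from the worst initial partition lies between orders $n^2$ and $n^2\log^2 n$. The exponent does not depend on the dimension, the number of components or the concentration parameter. The proof carries the two-stage localization argument of Dwivedi et al. for the EM algorithm over to functional inequalities. We also prove a quasi-polynomial bound that holds without any model for the data.

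## 1 Introduction

Dirichlet process mixtures [9, 17] are a standard tool for clustering when the number of groups is unknown. Their posterior is usually explored by a Gibbs sampler, which removes one observation from its cluster and reassigns it to an old or a new cluster [8, 18, 20]. When the data contain finitely many groups, the model has infinitely many surplus components. The posterior is then singular and far from log-concave, so the usual methods for bounding mixing times do not apply. This leaves a basic question: does the sampler need polynomially or exponentially many steps, and if polynomially many, with what exponent?

### 1.1 Background and earlier work

Petrone, Roberts and Rosenthal [21] proved uniform ergodicity for a closely related sampler, and left sharper quantitative bounds as an open problem. Slow mixing in experiments motivated split–merge algorithms such as that of Jain and Neal [13].

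More is known for mixtures with a fixed number of components. Tosh and Dasgupta [24] constructed data sets on which Gibbs sampling is slow. Mou et al. [19] proved polynomial mixing of a reflected Metropolis chain for a power posterior in a symmetric two-component model. When the likelihood is uninformative, the Gibbs sampler is a Pólya urn chain with time scale $n^2$; see Khare and Zhou [14] and the scaling limit of Ascolani and Zanella [1]. We know of no earlier polynomial bound for the Dirichlet process sampler on data from a general finite mixture.

Our approach comes from the analysis of EM in over-specified models by Dwivedi et al. [7]. They compare the sample iteration with two population-level surrogates. A crude one, whose error is linear in the radius, brings the iterates into a small ball. A corrected one, whose error is cubic, then gives the sharp rate inside that ball. We use this scheme, though none of their lemmas, to move posterior mass in place of an iterate.

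### 1.2 Two illustrative examples

The following heuristics suggest the answer. They are not used in the proofs.

First, suppose that one cluster covers two true groups. A new singleton placed in either group fits its neighbors better than the old cluster does, so it tends to grow. This state has very low likelihood, but the sampler leaves it quickly.

Second, suppose that two clusters share one true group. The likelihood is almost indifferent to their sizes, so the sizes perform a random walk with unit steps. Emptying one cluster takes about $n^2$ updates. We show that no state is substantially harder to leave than this one.

### 1.3 Contributions

**Data from a finite mixture:** Theorem 1 shows that the relaxation time is of exact order $n^2$, and that the worst-case mixing time is $O(n^2\log^2n)$. No warm start or minimum separation is needed.

**Data augmentation:** The same theorem gives orders $n$ and $n\log^2 n$ for the two-block sampler that is the stochastic counterpart of EM.

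**Arbitrary data:** Theorem 2 gives the bound $\exp(O(\log^{d+1}n))$ for every data set in a ball of radius $\log n$.

**Notation:** Positive constants $c,C$ may change from line to line. They may depend on the model, on the true mixture and on the confidence level $\delta$, but not on $n$, which is always taken large enough. We write $a\asymp b$ if $cb\le a\le Cb$, and $|K|$ for the volume of a set $K\subset\mathbb R^d$.

### 1.4 Gibbs updates for the Dirichlet process mixture

Let $\lambda$ be a probability measure on $\mathbb R^d$ whose support contains $\mathbb N^d=\{0,1,2,\dots\}^d$. Assume that $A(\theta)=\log\int e^{\theta^\top x}\lambda(dx)$ is finite for all $\theta$. The component densities, with respect to $\lambda$, are
$$f_\theta(x)=\exp(\theta^\top x-A(\theta)).$$
The choice $\lambda=\mathcal N(0,I_d)$ gives the Gaussian components $\mathcal N(\theta,I_d)$. A product of Poisson laws gives Poisson components.

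Let $\Theta\subset\mathbb R^d$ be compact and convex with nonempty interior. Let $H$ be a probability measure with a positive Lipschitz density $h$ on $\Theta$, and let $\alpha>0$. The model draws $G$ from the Dirichlet process $\Pi_0=\mathrm{DP}(\alpha H)$, and then draws $X_1,\dots,X_n$ independently from $p_G=\int f_\theta\,G(d\theta)$. The posterior law of the partition $z$ of the observations into clusters is
$$\pi(z)\propto\prod_{S\in z}\alpha\,(\#S-1)!\;m(S),\qquad m(S)=\int\prod_{i\in S}f_\theta(X_i)\,H(d\theta).$$

The *Gibbs sampler* picks $i$ uniformly and removes it from its cluster. It then adds $i$ to a cluster $S$ with probability proportional to $\#S\cdot m(S\cup\{i\})/m(S)$, or to a new cluster with probability proportional to $\alpha\,m(\{i\})$. This is Algorithm 3 of Neal [20] with a random scan.

The *data augmentation (DA) sampler* draws $G$ given $z$ and the data, and then redraws $z$ given $G$ and the data.

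Both chains are reversible with respect to $\pi$ and positive semidefinite. We write $t_{\rm rel}$ for the inverse spectral gap. We write $t_{\rm mix}$ for the first time at which the total variation distance to $\pi$ is at most $1/4$ from every initial partition.

**Organization:** Section 2 states the results, Section 3 gives the lemmas behind them, and Section 4 discusses what remains open. The appendices contain the proofs.

## 2 Main results

### 2.1 Results for data from a finite mixture

**Theorem 1.** *Let $G^*=\sum_{j=1}^kw_j^*\delta_{\theta_j^*}$ have positive weights and distinct atoms in the interior of $\Theta$. Let $X_1,\dots,X_n$ be i.i.d. from $p^*=p_{G^*}$, and fix $\delta\in(0,1)$. For all large $n$, with probability at least $1-\delta$, the Gibbs sampler satisfies*
$$cn^2\le t_{\rm rel}\le Cn^2,\qquad cn^2\le t_{\rm mix}\le Cn^2\log^2n,$$
*and the DA sampler satisfies*
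$$cn\le t_{\rm rel}\le Cn,\qquad cn\le t_{\rm mix}\le Cn\log^2n.$$

The upper bounds are proved in Appendix A.3. Up to logarithms, both samplers need $n$ passes through the data.

**Matching lower bound:** Appendix B makes the second example of Section 1.2 rigorous. A surplus cluster of size proportional to $n$ has posterior probability of order $n^{-d/4}$, and its size is a slow variable.

### 2.2 Results for arbitrary data

**Theorem 2.** *There is a constant $C$, depending only on $(\lambda,\Theta,H,\alpha)$, with the following property. For all large $n$ and all data with $\max_i|X_i|\le\log n$, both samplers satisfy*
$$t_{\rm mix}\le\exp(C\log^{d+1}n).$$

The proof is in Appendix A.4. In fixed dimension, the theorem excludes exponentially slow mixing even when the model is misspecified.

## 3 Analysis of the Gibbs sampler

### 3.1 Proof outline

We work with the posterior of the mixing measure $G=\sum_lw_l\delta_{\theta_l}$, namely
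$$\Pi(dG)\propto e^{L(G)}\,\Pi_0(dG),\qquad L(G)=\sum_i\log p_G(X_i).$$

**The likelihood.** Let $\Theta_1,\dots,\Theta_k$ be the Voronoi cells of the true atoms in $\Theta$, with ties broken by index. These cells are convex. Put $u(\theta)=\theta-\theta_j^*$ on $\Theta_j$, and define the radius
$$r(G)=\sum_{j=1}^k\Big(|G(\Theta_j)-w_j^*|+\Big|\int_{\Theta_j}u\,dG\Big|+\int_{\Theta_j}|u|^2dG\Big).$$
Quantities of this form go back to Chen [4] and to Gassiat and van Handel [10].

For a linear functional $T$ on smooth functions of $\theta$, let $\|T\|_*$ be the norm dual to $C^3(\Theta)$. The derivative of $L$ in direction $T$ is $L'(G;T)=\sum_iT(f_\cdot(X_i))/p_G(X_i)$.

Fix a ball $\mathbb B\supset\Theta$ and an envelope $\Lambda(x)=Ce^{C|x|}$ such that
$$\|f_\cdot(x)\|_{C^{d+4}(\mathbb B)}\le\Lambda(x)\min_{\theta\in\Theta}f_\theta(x).$$

**Lemma 1.** *We have $r(G)\asymp\|G-G^*\|_*$ for all probability measures $G$ on $\Theta$. With probability at least $1-\delta$, we have $\sum_i\Lambda(X_i)^3\le Cn$, and for all such $G$, with $r=r(G)$,*
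$$L'(G;G^*-G)\ge cnr^2-C\sqrt n\,r,\tag{1}$$
$$|L'(G;T)|\le C(\sqrt n+nr)\|T\|_*\quad\text{whenever }T(1)=0,\tag{2}$$
$$-C(1+nr^2)\le L(G)-L(G^*)\le C-cnr^2.\tag{3}$$

Except in the proof of Theorem 2, we fix data in this event.

**From partitions to mixing measures.** Given $G$, the observations choose atoms independently, and $X_i$ chooses atom $l$ with probability $w_lf_{\theta_l}(X_i)/p_G(X_i)$. Let $\pi_G$ be the law of the resulting partition. For a function $\varphi$ of the partition, set
$$F(G)=\mathbb E_{\pi_G}\varphi,\qquad V(G)=\operatorname{Var}_{\pi_G}\varphi.$$
The Dirichlet forms of the two samplers are
$$\mathcal E_{\rm DA}(\varphi)=\int V\,d\Pi,\qquad\mathcal E_{\rm Gibbs}(\varphi)=\frac1n\sum_i\mathbb E_\pi\operatorname{Var}(\varphi\mid z_{-i}),$$
where $z_{-i}$ is the partition of the observations other than $i$.

The function $F$ depends on the weights only through their ratios, so we can differentiate in each weight separately. Define
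$$|\nabla_lF|^2=w_l(\partial_{w_l}F)^2+w_l^{-1}|\partial_{\theta_l}F|^2,\qquad|\nabla F|^2=\sum_l|\nabla_lF|^2,\qquad\mathcal D=\int|\nabla F|^2d\Pi.$$
This is the Wasserstein–Fisher–Rao gradient used in particle optimization [5]. We write $\|\varphi\|$ and $\|F\|$ for the norms in $L^2(\pi)$ and $L^2(\Pi)$.

**Lemma 2.** *We have $\|\varphi\|^2=\|F\|^2+\mathcal E_{\rm DA}(\varphi)$ and $\mathcal E_{\rm DA}\le n\,\mathcal E_{\rm Gibbs}$ for any data. On the event of Lemma 1, $|\nabla F|^2\le CnV$ at every discrete $G$. In particular, $\mathcal D\le Cn\,\mathcal E_{\rm DA}(\varphi)$.*

Our aim is therefore a Poincaré inequality for $\Pi$ whose constant does not grow with $n$. We cover the space by one core region and a few other regions $\mathcal A$, each satisfying
$$\int_{\mathcal A}F^2d\Pi\le(\text{small})\,\|F\|^2+C\mathcal D.$$
Such a bound holds when $\mathcal A$ can be moved along short paths into a set of much larger posterior mass. This way of assembling a Poincaré inequality is familiar from Lyapunov methods [2].

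### 3.2 Why one stage is not enough

By (1), the population direction $G^*-G$ increases the likelihood until $r\asymp n^{-1/2}$. The sampler cannot follow this direction, because it requires atoms exactly at the true locations. The following informal calculations show that two natural surrogates lose too much.

**Surrogate I:** Create a new atom near a true one. The error is linear in the misplacement of the atom, so the atom must be born in a ball whose radius is a power of $r$. At $r\asymp n^{-1/2}$ this costs a power of $n$ that grows with $d$.

**Surrogate II:** Move the existing atoms toward the true ones with velocity $-u$. This contracts first moments at the right rate, but second moments at twice that rate. The error has norm of order $r$, and by (2) it may cancel the gain in (1).

### 3.3 A two-stage analysis for the sharp rate

Let $\rho_0$ be a small constant, and let $\rho\in[\log^{-2}n,\rho_0]$. For $j\ge1$, let $B_j\subset\Theta_j$ be the ball of radius $\rho$ about $\theta_j^*$. Let $B_0$ be the rest of $\Theta$. Write $W_j=G(B_j)$ and $\alpha_j=\alpha H(B_j)$. The constants below do not depend on $\rho$, $U$ or $\varphi$.

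The first stage uses Surrogate I, but only while the radius is large.

**Lemma 3.** *We have*
$$\int_{r>\rho^4}F^2d\Pi\le\frac1n\|F\|^2+C\rho^{-8(d+1)}\frac{\log n}{n}\,\mathcal D.$$

Let $\mathcal K=\{B_1,\dots,B_k,\Theta_1,\dots,\Theta_k\}$. For $K\in\mathcal K$, an atom in $K$ is *visible in $K$* if its weight is at least $n^{-6}G(K)$. Let $N_K$ count these atoms. We say that $G$ is *clean in $K$* if the other atoms in $K$ have total weight at most $n^{-2}G(K)$. We call $G$ *clean* if it is clean in $B_1,\dots,B_k$, and we put $M=\max_{j\ge1}N_{B_j}$. A clean measure has at least one visible atom in each ball.

The second stage corrects Surrogate II. It moves the visible atoms in each ball with velocity $-(u+\bar u)/2$, where $\bar u$ is their mean displacement. First and second moments then contract at the same rate, and the leading error is cubic in $u$.

**Lemma 4.** *There is a constant $R\ge1$ such that, for every $U\ge1$, the set $\mathcal A=\{G\text{ clean},\ r\le\rho^4,\ nr^2\ge R\max(M,U)\}$ satisfies*
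$$\int_{\mathcal A}F^2d\Pi\le2e^{-U}\|F\|^2+CU^{-2}\mathcal D.$$

Contracting many atoms loses prior volume, which explains the condition $nr^2\ge RM$. When this condition fails, two atoms can be merged at a bounded cost in log-likelihood.

**Lemma 5.** *For $K\in\mathcal K$ and $U\ge2$, the set $\mathcal A=\{N_K\ge U,\ nr^2\le3RN_K\}$ satisfies*
$$\int_{\mathcal A}F^2d\Pi\le\frac{C|K|\log n}{U}\|F\|^2+CU^{-2}\mathcal D.$$

On the remaining core, the posterior is comparable to a product measure.

**Lemma 6.** *Let $\rho=\log^{-2}n$ and $\gamma=\alpha_0+k-1+kd$. For $n^{-1/2}\le\epsilon\le2\rho^4$, there is a set $\mathcal C(\epsilon)$ with $\Pi_0(\mathcal C(\epsilon))\asymp\epsilon^\gamma$ and*
$$\{\text{clean},\ M=1,\ r\le\epsilon/2\}\subset\mathcal C(\epsilon)\subset\{\text{clean},\ M=1,\ r\le C\epsilon\}.$$
*For $\epsilon=2\sqrt{3R/n}$, it satisfies*
$$\min_{a\in\mathbb R}\int_{\mathcal C(\epsilon)}(F-a)^2d\Pi\le Cn\,\mathcal E_{\rm DA}(\varphi).$$

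These lemmas combine into a Poincaré inequality and a super-Poincaré inequality in the sense of Wang [26].

**Proposition 1.** *There are constants $C_1,C_2$ such that, for all $\varphi$ and all $U\in[C_1\log n,\sqrt{n/\log n}]$,*
$$\operatorname{Var}_\pi\varphi\le Cn\,\mathcal E_{\rm DA}(\varphi),\tag{4}$$
$$\|\varphi\|^2\le\frac{Cn}{U^2}\,\mathcal E_{\rm DA}(\varphi)+n^{C_2U}(\mathbb E_\pi|\varphi|)^2.\tag{5}$$

Inequality (4) bounds the relaxation time. Applying (5) in epochs, with $U$ halved in each epoch, bounds the mixing time.

## 4 Discussion

For data from a finite mixture, the time scale of the Gibbs sampler is set by the diffusion of redundant clusters. Poorly fitting partitions create no larger barrier as $n$ grows. Our constants may be very large in $d$ and $k$, so this conclusion is consistent with the trapping seen in high-dimensional experiments.

Several questions remain. The bounds on the mixing time differ by a factor $\log^2n$, and we do not know whether Theorem 2 is tight. We have not treated systematic scans or base measures with unbounded support. Finally, Gaussian components with unknown variances are only weakly identifiable, so (1) fails for them. The cancellations found in [7] suggest that this case needs a correction of higher order.

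## A Proofs of main results

### A.1 Facts used throughout

**Decomposition.** Under $\Pi_0$, the vector $(W_0,\dots,W_k)$ is Dirichlet$(\alpha_0,\dots,\alpha_k)$. The normalized restrictions $P_j=G|_{B_j}/W_j$ are independent of it and of each other, with laws $\mathrm{DP}(\alpha H|_{B_j})$. The locations of a Dirichlet process are i.i.d. and independent of its weights.

**Adding atoms.** A Dirichlet process is a normalized gamma process. Writing $\mathbb E_0$ for expectation under $\Pi_0$, the Mecke formula [15] gives, for $\Phi\ge0$,
$$\mathbb E_0\sum_{l_1,\dots,l_J\text{ distinct}}\Phi(G,l_1,\dots,l_J)=\int\mathbb E_0\,\Phi\Big(\sum_is_i\delta_{\theta_i}+(1-s)G,\ \text{new atoms}\Big)(1-s)^{\alpha-1}\prod_{i=1}^J\frac{\alpha\,ds_i}{s_i}H(d\theta_i),\tag{6}$$
where $s=\sum_is_i<1$.

**Splitting atoms.** Let $K\in\mathcal K$. Define $G^{l,s,\theta}$ by replacing atom $l$ with a new atom $(s,\theta)$ and an atom $(w_l-s,\theta')$, where
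$$\theta'=\theta_l+\frac{s}{w_l-s}(\theta_l-\theta).$$
As in the moves of Richardson and Green [22], this preserves mass and first moment. Call $(s,\theta)$ *admissible* if $s\le w_l/2$ and $\theta,\theta'\in K$. Then
$$\mathbb E_0\sum_{(l',l)}\Phi(G,l',l)\asymp\mathbb E_0\sum_l\iint_{\rm admissible}\Phi(G^{l,s,\theta},\text{new},l)\,\frac{ds}s\,d\theta,\tag{7}$$
where the left sum runs over distinct atoms in $K$ with $w_{l'}\le w_l$.

To see this, apply (6) with $J=2$ on the left and $J=1$ on the right. The law of the remaining atoms depends only on the total weight $w$ of the selected ones. The two densities then differ by the factor $\alpha$, by values of $h$, and by $(w/(w-s))^{d+1}\in[1,2^{d+1}]$.

**Domination.** If a probability measure $\pi'$ satisfies $\pi'\le2\pi_G$, then
$$(\mathbb E_{\pi'}\varphi-F(G))^2+\operatorname{Var}_{\pi'}\varphi=\mathbb E_{\pi'}(\varphi-F(G))^2\le2V(G).\tag{8}$$

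**Unclean measures.** Each partition has prior probability at least $e^{-Cn\log n}$, and likelihoods vary by at most a factor $\prod_i\Lambda(X_i)\le e^{Cn}$. Hence
$$\min_z\pi(z)\ge e^{-Cn\log n}.\tag{9}$$

In the stick-breaking construction of $G|_K/G(K)$, the invisible atoms among the first $n^3$ sticks weigh at most $n^{-3}$. The remaining sticks have expected total weight at most $(\alpha/(1+\alpha))^{n^3}$. So the set $\mathcal U$ of measures that are unclean in some $K\in\mathcal K$ has prior probability at most $e^{-cn^3}$, and hence also posterior probability at most $e^{-cn^3}$. Since $F^2\le\|\varphi\|^2/\min_z\pi(z)$,
$$\int_{\mathcal U}F^2d\Pi\le n^{-1}\|\varphi\|^2.\tag{10}$$

### A.2 Proof of Proposition 1

**Proof of (4).** Take $\rho=\log^{-2}n$ and $\epsilon=2\sqrt{3R/n}$. Every $G\notin\mathcal U$ falls in one of four cases:

- If $r>\rho^4$, Lemma 3 applies.
- If $r\le\rho^4$ and $nr^2\ge3RM$, Lemma 4 applies with $U=3$.
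- If $nr^2<3RM$ and $M\ge2$, Lemma 5 applies to some $B_j$ with $U=2$. Here $|B_j|\log n\to0$.
- If $nr^2<3R$ and $M=1$, then $G\in\mathcal C(\epsilon)$.

Subtract a constant from $\varphi$ so that the minimum in Lemma 6 is attained at $a=0$. Add the bounds for the four cases and (10), and use Lemma 2. This gives
$$\|\varphi\|^2=\|F\|^2+\mathcal E_{\rm DA}(\varphi)\le(2e^{-3}+o(1))\|\varphi\|^2+Cn\,\mathcal E_{\rm DA}(\varphi).$$
Since $\operatorname{Var}_\pi\varphi\le\|\varphi\|^2$, this proves (4).

**Proof of (5).** Take $\rho=\rho_0$ and $M'=\max_{K\in\mathcal K}N_K$. Lemma 3 covers the case $r>\rho^4$, and $\log n/n\le U^{-2}$. Among the remaining $G\notin\mathcal U$, Lemma 4 covers the case $nr^2\ge R\max(M',U)$. If this inequality fails and $M'\ge U$, Lemma 5 applies. For $C_1$ large, we obtain
$$\|\varphi\|^2\le\tfrac12\|\varphi\|^2+\frac{Cn}{U^2}\mathcal E_{\rm DA}(\varphi)+\int_{\mathcal A}F^2d\Pi,\qquad\mathcal A=\{G\notin\mathcal U,\ M'<U,\ nr^2<RU\}.\tag{11}$$

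Fix $G\in\mathcal A$. The probability that some observation chooses an atom invisible in its Voronoi cell is at most $n^{-2}\sum_i\Lambda(X_i)\le1/2$. So with $\pi_G$-probability at least $1/2$, the partition has at most $kU$ clusters. We claim that every partition $z$ with $J\le kU$ clusters satisfies
$$\pi_G(z)\le n^{CU}\pi(z).\tag{12}$$

Let $q_G(z)$ be the probability that $n$ independent draws from $G$ produce $z$. Its prior mean is
$$q(z)=\frac{\alpha^J\prod_S(\#S-1)!}{\alpha(\alpha+1)\cdots(\alpha+n-1)}.$$
At least $n!/(J!\prod_S\#S!)$ partitions have the same cluster sizes as $z$, and they all have the same value of $q_G$. Thus
$$q_G(z)\le J!\prod_S\#S!\,/\,n!\le n^{CJ}q(z).$$
The function $\theta\mapsto\sum_{i\in S}\log f_\theta(X_i)$ is $Cn$-Lipschitz, so $\max_\theta\prod_{i\in S}f_\theta(X_i)\le Cn^dm(S)$. Therefore
$$\pi_G(z)\le n^{CJ}e^{-L(G)}q(z)\prod_Sm(S)=n^{CJ}e^{-L(G)}\,\mathbb E_0[e^L]\,\pi(z).$$
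By (3), $e^{-L(G)}\mathbb E_0[e^L]\le e^{CU}$. This proves (12).

Now apply (8) to $\pi_G$ conditioned on having at most $kU$ clusters. With (12), this yields
$$F(G)^2\le4V(G)+n^{CU}(\mathbb E_\pi|\varphi|)^2.$$
Substituting into (11) proves (5). ∎

### A.3 Proof of the upper bounds in Theorem 1

The bounds on $t_{\rm rel}$ follow from (4) and Lemma 2. For $t_{\rm mix}$ we argue as in the spectral profile method [12].

Run the DA sampler from any partition. Let $\varphi_t$ be the density of its law at time $t$ with respect to $\pi$, and put $v_t=\|\varphi_t\|^2$. By (9), $\log v_0\le Cn\log n$. Since the kernel is a positive semidefinite contraction,
$$v_{t+1}\le v_t-\mathcal E_{\rm DA}(\varphi_t).$$
By (5), it follows that $v_{t+1}\le(1-cU^2/n)v_t$ whenever $v_t\ge2n^{C_2U}$.

Set $U_i=2^{-i}\sqrt{n/\log n}$ for as long as $U_i\ge C_1\log n$. End epoch $i$ when $v_t<2n^{C_2U_i}$. Epoch $0$ lasts at most $Cn\log^2n$ steps. Epoch $i\ge1$ lasts at most $Cn\log n/U_i$ steps, and these lengths sum to $O(n)$.

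After the last epoch, $\log v_t\le C\log^2n$. By (4), each further step multiplies $v_t-1$ by at most $1-c/n$. The total variation distance is at most $\frac12\sqrt{v_t-1}$, so $t_{\rm mix}\le Cn\log^2n$.

For the Gibbs sampler, $\mathcal E_{\rm Gibbs}\ge\mathcal E_{\rm DA}/n$. The same argument applies with every duration multiplied by $n$. ∎

### A.4 Proof of Theorem 2

We use a version of the canonical path method [6]. Here $\Lambda(X_i)\le n^C$, so (9) still holds. Let $\epsilon=n^{-b}$ for a large integer constant $b$.

**A sparse target.** We first construct a measure $\bar G$ with $J\le C\log^dn$ atoms, each of weight at least $\epsilon$, such that $L(\bar G)\ge\sup L-1$. The construction matches moments, as in [11].

On $\Theta$, the Taylor polynomial of $e^{\theta^\top X_i}$ of degree $C\log n$ has relative error at most $n^{-2}$. Take a maximizer of $L$. By Carathéodory's theorem, some probability measure with at most $C\log^dn$ atoms gives the same integral to every function $\theta^\beta e^{-A(\theta)}$ with $|\beta|\le C\log n$. Delete its atoms of weight below $\epsilon$ and renormalize. For $b$ large, these steps change $L$ by less than $1$.

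**Paths.** Draw $G\sim\Pi$. For each $s\in\{\epsilon,\epsilon+\epsilon^2,\dots,1-\epsilon\}$, form $G_s$ from $(1-s)G+s\bar G$ as follows:

- Add independent uniform variables on $[0,\epsilon^3]$ to the $J$ new weights.
- Move each new location to an independent uniform point of $\Theta$ within distance $\epsilon^3$.
- Rescale the copy of $G$ to restore total mass one.

Concavity of $L$ gives $L(G_s)\ge L(G)-2$. The new weights and locations have joint density at most $n^{CJ}$. The density on the right side of (6) is at least $n^{-CJ}$ at these values. Any probability measure has at most $\epsilon^{-2J}$ ordered $J$-tuples of atoms of weight at least $\epsilon^2$. Hence (6) shows that the law of $G_s$ is at most $n^{CJ}\Pi$.

Passing from one measure on the path to the next multiplies each existing assignment probability by at least $1-n^C\epsilon$, where this $C$ does not depend on $b$. The same holds when passing from $\bar G$ to $G_{1-\epsilon}$. So for $b$ large,
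$$\pi_G\le2\pi_{G_\epsilon},\qquad\pi_{G_s}\le2\pi_{G_{s+\epsilon^2}},\qquad\pi_{\bar G}\le2\pi_{G_{1-\epsilon}}.$$
By (8) and Cauchy–Schwarz,
$$(F(G)-F(\bar G))^2\le C\epsilon^{-2}\sum_sV(G_s).$$
Taking expectations gives $\operatorname{Var}_\pi\varphi\le n^{CJ}\mathcal E_{\rm DA}(\varphi)$. The theorem now follows from Lemma 2, from (9), and from the standard bound $t_{\rm mix}\le\lceil t_{\rm rel}\log(4/\min\pi)\rceil$ [16]. ∎

## B Lower bound

We prove that $t_{\rm rel}\ge cn^2$ for the Gibbs sampler. The other lower bounds in Theorem 1 follow from $\mathcal E_{\rm DA}\le n\mathcal E_{\rm Gibbs}$ and from $t_{\rm mix}\ge(t_{\rm rel}-1)\log2$ [16].

Take $\rho=\log^{-2}n$ and $\eta=\min_jw_j^*/20$. Let $\sigma(G)$ be the $(k+1)$-th largest weight of $G$. We claim that
$$cn^{-d/4}\le\Pi(\sigma\ge5\eta)\le\Pi(\sigma\ge\eta)\le Cn^{-d/4}.\tag{13}$$

### B.1 Proof of the lower bound from claim (13)

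Let $\hat\sigma(z)$ be the $(k+1)$-th largest cluster size divided by $n$, or zero if there is no such cluster. Given $z$, the weights of the occupied atoms and the remaining mass are Dirichlet with parameters $((\#S)_{S\in z},\alpha)$. Hence $|\sigma-\hat\sigma|\le\eta$ except with probability $e^{-cn}$.

Put $\varphi=\min\{1,(\hat\sigma/\eta-3)_+\}$. One Gibbs update changes $\hat\sigma$ by at most $1/n$. By reversibility and (13),
$$\mathcal E_{\rm Gibbs}(\varphi)\le(\eta n)^{-2}\,\pi(\hat\sigma>3\eta)\le Cn^{-2-d/4},$$
while
$$\operatorname{Var}_\pi\varphi\ge\pi(\hat\sigma\ge4\eta)\,\pi(\hat\sigma\le3\eta)\ge cn^{-d/4}.$$
The spectral gap is therefore at most $Cn^{-2}$. ∎

### B.2 Proof of claim (13)

For $n^{-1/2}\le\epsilon\le\rho^4$, let $\mathcal R(\epsilon)=\{G\text{ clean},\ r\le\epsilon\}$. Merging two visible atoms of one ball at their barycenter maps $\mathcal R(\epsilon)$ into itself.

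Apply (7) with weight $N_{B_j}^{-2}$ on each pair of visible atoms in $B_j$. This gives
$$\Pi_0(\mathcal R(\epsilon)\cap\{N_{B_j}\ge2\})\le C|B_j|\log n\cdot\Pi_0(\mathcal R(\epsilon))=o(1)\,\Pi_0(\mathcal R(\epsilon)).$$
By Lemma 6, $\Pi_0(\mathcal R(\epsilon))\le2\Pi_0(\mathcal C(2\epsilon))\le C\epsilon^\gamma$.

On $\mathcal R(\epsilon)$, every atom of weight at least $\eta$ lies within $\sqrt{\epsilon/\eta}<\rho$ of a true atom. If $\sigma\ge\eta$, two such atoms share a ball. Applying (7) to such pairs gives
$$\Pi_0(\mathcal R(\epsilon)\cap\{\sigma\ge\eta\})\le C\epsilon^{d/2}\,\Pi_0(\mathcal R(\epsilon))\le C\epsilon^{\gamma+d/2}.$$

Now use (3) on dyadic shells of $r$, starting at $n^{-1/2}$. Unclean measures and measures with $r>\rho^4$ contribute at most $e^{-\sqrt n}$. Together with $\Pi_0(\mathcal C(n^{-1/2}))\asymp n^{-\gamma/2}$, this gives
$$\mathbb E_0\,e^{L-L(G^*)}\asymp n^{-\gamma/2},\qquad\mathbb E_0\big[e^{L-L(G^*)};\ \sigma\ge\eta\big]\le Cn^{-\gamma/2-d/4}.$$
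The upper bound in (13) follows.

For the lower bound, start from $G\in\mathcal C(n^{-1/2})$. Split its visible atom in $B_1$, using $s\in[5\eta,6\eta]$ and $|\theta-\theta_1^*|\le n^{-1/4}$. The split is admissible, and the result has $\sigma\ge5\eta$ and $r\le Cn^{-1/2}$. A probability measure has a bounded number of pairs of atoms this heavy. So (7) shows that such measures have prior mass at least $cn^{-\gamma/2-d/4}$. The lower bound in (3) completes the proof. ∎

## C Proofs of auxiliary results

### C.1 Proof of Lemma 1

Taylor expansion in each cell gives $\|G-G^*\|_*\le Cr$.

For the converse, note that $\prod_j|\theta-\theta_j^*|^2\asymp|u(\theta)|^2$ on $\Theta$. Let $\chi_j$ be smooth, equal to one near $\theta_j^*$ and zero near the other true atoms. Then $|\chi_j-\mathbf 1_{\Theta_j}|\le C|u|^2$. Let $\psi_1,\dots,\psi_p$ consist of the product above, the functions $\chi_j$, and the coordinates of $\chi_j(\theta)(\theta-\theta_j^*)$. We obtain
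$$r\le C\max_{a\le p}|(G-G^*)\psi_a|\le C\|G-G^*\|_*.$$

The span of $\{f_\cdot(x):x\in\mathbb N^d\}$ consists of $e^{-A}$ times the polynomials in the exponentials of the coordinates of $\theta$. It therefore approximates each $\psi_a$ arbitrarily well in $C^3(\Theta)$. So there is a finite set $\mathcal X\subset\mathbb N^d$, independent of $G$, such that
$$r\le C\max_{x\in\mathcal X}|p_G(x)-p^*(x)|+r/2.$$
The map $x\mapsto f_\cdot(x)$ is continuous into $C^3(\Theta)$. Hence $|p_G-p^*|\ge cr$ on a ball of fixed radius about some point of $\mathcal X$. Each of these finitely many balls has positive probability. With probability tending to one, each contains at least $cn$ observations, and then
$$\sum_i\frac{(p_G-p^*)^2}{p_G\,p^*}(X_i)\ge cnr^2\quad\text{for all }G.\tag{14}$$

Let $\xi(\theta)=n^{-1/2}\sum_i(f_\theta(X_i)/p^*(X_i)-1)$. This function and its derivatives up to order $d+4$ have mean zero and bounded variance on $\mathbb B$. Sobolev embedding and Markov's inequality give $\|\xi\|_{C^3}\le C$ with probability at least $1-\delta/2$. The law of large numbers gives $\sum_i\Lambda(X_i)^3\le Cn$.

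If $T(1)=0$, then
$$L'(G;T)=\sqrt n\,T(\xi)-\sum_i\frac{T(f_\cdot(X_i))}{p_G(X_i)}\cdot\frac{p_G-p^*}{p^*}(X_i).$$
The $i$-th summand is at most $C\Lambda(X_i)^2\|T\|_*\,r$ in absolute value, which gives (2). Taking $T=G^*-G$ and using (14) gives (1). Finally, $r(G^*+t(G-G^*))=t\,r(G)$, so integrating (1) and (2) along this segment gives (3). ∎

### C.2 Proof of Lemma 2

The first identity is the decomposition of a second moment given $G$.

Given $G$, the chosen atoms $\zeta_1,\dots,\zeta_n$ are independent. The Efron–Stein inequality [3] gives
$$\mathcal E_{\rm DA}(\varphi)\le\sum_i\mathbb E\operatorname{Var}(\varphi\mid G,\zeta_{-i}).$$
Since $z_{-i}$ is a function of $\zeta_{-i}$, the right side is at most $n\mathcal E_{\rm Gibbs}(\varphi)$.

Now move finitely many atoms with $\dot w_l=w_la_l$ and $\dot\theta_l=b_l$. Then $\dot F$ is the covariance, given $G$, between $\varphi$ and
$$\sum_i\big(a_{\zeta_i}+b_{\zeta_i}^\top\partial_\theta\log f_{\theta_{\zeta_i}}(X_i)\big).$$
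The summands are independent, and $\mathbb P(\zeta_i=l\mid G)\le w_l\Lambda(X_i)$. Therefore
$$\dot F^2\le CV\sum_i\Lambda(X_i)^3\sum_lw_l(a_l^2+|b_l|^2).$$
Optimizing over $(a_l,b_l)$ gives $|\nabla F|^2\le CnV$. ∎

### C.3 Proof of Lemma 3

Put $\tau=\rho^8$, and suppose that $r(G)>\rho^4$. By (1),
$$\sum_jw_j^*L'(G;\delta_{\theta_j^*}-G)\ge cn\tau.$$
The map $\theta\mapsto L'(G;\delta_\theta-G)$ is $Cn$-Lipschitz. So it is at least $cn\tau$ on a ball $D_G\subset\Theta$ of radius $c\tau$.

For $\theta\in D_G$, let $G_s=(1-s)G+s\delta_\theta$. Since $|\partial_s^2L(G_s)|\le Cn$, we have
$$L(G_s)\ge L(G)+cn\tau s\quad\text{for }0\le s\le c\tau.\tag{15}$$

Let $a_0=C'\log n/(n\tau)$ for a large constant $C'$. For $a\in[a_0,2a_0]$,
$$F(G)^2\le2F(G_a)^2+4a_0\int_0^{2a_0}s\,(\partial_sF(G_s))^2\,\frac{ds}s.$$
By homogeneity, $\partial_sF(G_s)$ equals $(1-s)^{-1}$ times the partial derivative in the new weight.

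Average this inequality over $\theta\in D_G$ and over $a$ with measure $da/a$. Then integrate over $\{r>\rho^4\}$ with respect to $\Pi$. Using (15), and (6) with $J=1$, we obtain
$$\int_{r>\rho^4}F^2d\Pi\le C\tau^{-d}\Big(n^{-cC'}\int\#\{l:w_l\ge a_0\}\,F^2d\Pi+a_0\mathcal D\Big).$$
The count is at most $1/a_0\le n$. Choosing $C'$ large completes the proof. ∎

### C.4 Proof of Lemma 4

Fix $G\in\mathcal A$ and write $r=r(G)$. For $j\ge1$, let $P_j'$ be the visible part of $P_j$, and put
$$\bar u_j=\int u\,dP_j',\qquad v_j=\int|u|^2dP_j'.$$
Define a flow $G_t$, with $G_0=G$, by
$$\dot W_0=-W_0,\qquad\dot W_j=w_j^*-W_j,\qquad\dot\theta_l=-\tfrac12\big(u(\theta_l)+\bar u_j\big)\quad\text{for visible atoms }l\text{ in }B_j.$$
The relative weights within each $B_j$, and all other locations, stay fixed. Since $|\bar u_j|\le\rho$, the atoms stay in their balls.

At time zero, the definition of $r$ gives $W_0\le r/\rho^2$ and $\int_{B_0}|u|\,dG\le r/\rho$. For $\rho_0$ small, it follows that
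$$|W_j-w_j^*|\le2r/\rho^2\le w_j^*/2,\qquad|\bar u_j|\le Cr/\rho,\qquad v_j\le Cr.\tag{16}$$
The three quantities on the left are nonincreasing along the flow, so (16) holds at all times.

**Perturbation bound.** Let $T_t=\dot G_t-(G^*-G_t)$. For $\|\psi\|_{C^3}\le1$,
$$T_t\psi=\sum_{j\ge1}\Big[w_j^*\big(P_j\psi-\psi(\theta_j^*)\big)-\frac{W_j}2\int\nabla\psi^\top(u+\bar u_j)\,dP_j'\Big].$$
Put
$$I_j=\nabla\psi(\theta_j^*)^\top\bar u_j+\frac12\int u^\top\nabla^2\psi(\theta_j^*)\,u\,dP_j'.$$
Taylor expansion and cleanliness give
$$P_j\psi-\psi(\theta_j^*)=I_j+O(\rho v_j+n^{-2}),$$
$$\frac12\int\nabla\psi^\top(u+\bar u_j)\,dP_j'=I_j+O(|\bar u_j|^2+\rho v_j+n^{-2}).$$
The main terms cancel up to $(w_j^*-W_j)I_j$. By (16) and $n^{-1/2}\le r\le\rho^4$,
$$\|T_t\|_*\le C(r^2\rho^{-3}+\rho r+n^{-2})\le C\rho r.$$

**Gain in likelihood.** We have
$$G_t-G^*=e^{-t}(G-G^*)+\int_0^te^{s-t}T_s\,ds.$$
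For $\rho_0$ small, this gives $r(G_t)\asymp r$ on $0\le t\le1$. By (1) and (2),
$$\frac d{dt}L(G_t)\ge cnr^2-C\sqrt n\,r-C(\sqrt n+nr)\rho r\ge c'nr^2,$$
provided $\rho_0$ is small and $R$ is large.

**Loss in prior volume.** Condition on the coordinates that the flow fixes. The other coordinates have prior density proportional to $\prod_jW_j^{\alpha_j-1}\prod_{l\text{ visible}}h(\theta_l)$. The logarithm of this density changes at rate at most $CM$. The flow is affine and injective in these coordinates, and its divergence is at least $-CM$.

Hence, for $R$ large and $t\le1$, the image of $\Pi|_{\mathcal A}$ under $G\mapsto G_t$ has density at most
$$\sup_{\mathcal A}\exp(CMt-c'nr^2t)\le e^{-Ut}$$
with respect to $\Pi$.

Log-weights and locations move at bounded speed, so $|\partial_tF(G_t)|\le C|\nabla F|(G_t)$. Minkowski's inequality now gives
$$\|F\mathbf 1_{\mathcal A}\|\le e^{-U/2}\|F\|+C\sqrt{\mathcal D}\int_0^1e^{-Ut/2}dt.$$
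Squaring proves the lemma. ∎

### C.5 Proof of Lemma 5

Fix $G\in\mathcal A$, and write $N=N_K(G)$ and $r=r(G)$. Call a visible atom of $K$ *eligible* if $w_l|u(\theta_l)|^2\le4r/N$. At least $3N/4$ atoms are eligible, so there are at least $cN^2$ eligible pairs.

Take such a pair, with lighter atom $(a,\theta)$. Merge the pair at its barycenter into an atom $l$, and call the resulting measure $G_0$. For $0<s\le a$, put $G_s=G_0^{l,s,\theta}$, so that $G_a=G$. These splits are admissible because $K$ is convex.

**The likelihood along the path.** The path preserves the mass and first moment of the pair. If the merged atom is $(w,\vartheta)$, the second moment of the pair about $\vartheta$ is
$$\frac{sw}{w-s}|\vartheta-\theta|^2.$$
This increases with $s$, and it is at most $8r/N$ at $s=a$. Hence $r(G_s)\le r$ and $\|G_s-G\|_*\le Cr/N$. Since $r(\cdot)$ is convex, integrating (2) along the segment from $G$ to $G_s$ gives
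$$|L(G_s)-L(G)|\le C(\sqrt n\,r+nr^2)/N\le C.\tag{17}$$

Averaging over eligible pairs, we get
$$\int_{\mathcal A}F^2d\Pi\le C\int_{\mathcal A}N^{-2}\sum_{\rm pairs}\Big[F(G_0)^2+a\int_0^a(\partial_sF(G_s))^2ds\Big]d\Pi.\tag{18}$$

**The first term.** Use (7) and (17) to rewrite this term as an integral over $G_0$. The merged atom is one of the $N-1$ visible atoms of $G_0$ in $K$. The weight $a$ lies in $[n^{-6}G_0(K),G_0(K)]$, so $\iint a^{-1}da\,d\theta\le6|K|\log n$. The first term is therefore at most $CU^{-1}|K|\log n\,\|F\|^2$.

**The second term.** Bound $N^{-2}$ by $U^{-2}$, and apply (7) and (17) again. The factor $a$ cancels the density $1/a$, and integrating over $a$ gives a factor at most $w/2\le w-s$. Applying (7) in the reverse direction then bounds the term by
$$CU^{-2}\int\sum_{(l',l)}w_{l'}w_l\Big(\partial_{w_{l'}}F-\partial_{w_l}F+\frac{(\theta_l-\theta_{l'})^\top\partial_{\theta_l}F}{w_l}\Big)^2d\Pi.$$
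Each summand is at most $C(w_l|\nabla_{l'}F|^2+w_{l'}|\nabla_lF|^2)$. The sum is thus at most $C|\nabla F|^2$, and the second term is at most $CU^{-2}\mathcal D$. ∎

### C.6 Proof of Lemma 6

**Coordinates.** Let $G$ be clean with $M=1$. Define $G^\flat$ by moving all the mass in each ball $B_j$, $j\ge1$, to its visible atom, located at $\theta_j^*+u_j$. Put
$$\mu=G|_{B_0},\qquad\tilde\mu=|u|^2\mu,\qquad y_j=G^\flat(\Theta_j)-w_j^*\ \ (j<k),\qquad b_j=\int_{\Theta_j}u\,dG^\flat\ \ (j\le k).$$
These coordinates determine $G^\flat$. Let $\mathcal C(\epsilon)$ be the set of such $G$ whose coordinates lie in the box
$$\tilde\mu(B_0)\le\epsilon,\qquad|y|_\infty\le\epsilon,\qquad|b|_\infty\le\epsilon.$$
On this box, $W_0\le\epsilon/\rho^2$, $W_j=w_j^*+o(1)$ and $|u_j|\le C\epsilon/\rho<\rho$. So every point of the box corresponds to a valid $G^\flat$. Passing from $G$ to $G^\flat$ changes each moment by $O(n^{-2})$, and the two inclusions in the lemma follow.

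**The prior in these coordinates.** Let $\mathcal L$ be the image of $s^{\alpha_0-1}ds\otimes\mathrm{DP}(\alpha H|_{B_0})$ under $(s,P)\mapsto sP$. Let $q_j$ be the prior probability that $G$ is clean in $B_j$ with exactly one visible atom there. This event occurs if the first stick of $P_j$ exceeds $1-n^{-6}$. Hence $q_j\ge n^{-6\alpha_j}\to1$.

Restrict the prior to clean measures with $M=1$. By the decomposition in Appendix A.1, the variables $(\mu,W_1,\dots,W_{k-1},u_1,\dots,u_k)$ then have density
$$\frac{\Gamma(\alpha)}{\Gamma(\alpha_0)}\prod_{j\ge1}\frac{q_j\,W_j^{\alpha_j-1}\,h(\theta_j^*+u_j)}{\Gamma(\alpha_j)H(B_j)}$$
with respect to $\mathcal L\otimes\mathrm{Leb}$. This density is of order one on the box, because $\Gamma(\alpha_j)H(B_j)=\Gamma(1+\alpha_j)/\alpha$. For fixed $\mu$, the change of variables to $(y,b)$ has Jacobian $\prod_{j\ge1}W_j^d\asymp1$.

The change from $\mu$ to $\tilde\mu$ multiplies $\mathcal L$ by a constant, as observed in [25]. Indeed, for $\psi$ bounded above and away from zero, the Laplace transform of the gamma process gives
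$$\int e^{-\mu(\psi)}\mathcal L(d\mu)=\Gamma(\alpha_0)\exp\Big(-\alpha\int_{B_0}\log\psi\,dH\Big).$$
So the constant is $\exp(-\alpha\int_{B_0}\log|u|^2dH)\asymp1$.

Thus $(\tilde\mu,y,b)$ has prior density of order one on the box, with respect to $\mathcal L\otimes\mathrm{Leb}$. In particular, $\Pi_0(\mathcal C(\epsilon))\asymp\epsilon^\gamma$.

**A Poincaré inequality for the Dirichlet process.** Let $P=\sum_lp_l\delta_{\theta_l}$ be a Dirichlet process with concentration $\beta$. Let $\Psi$ be a bounded function of its atoms that is continuously differentiable in the weights and unaffected by atoms of weight zero. Then
$$\operatorname{Var}\Psi\le\beta^{-1}\,\mathbb E\sum_lp_l(\partial_{p_l}\Psi)^2.\tag{19}$$
This is Stannat's inequality [23]; we include a derivation for such functions.

Write $P=Q/|Q|$, where $Q$ is a gamma process with weights $Q_l$ and total mass $|Q|$ independent of $P$. Put $\Phi=|Q|(\Psi-\mathbb E\Psi)$. The Poisson Poincaré inequality [15] bounds $\operatorname{Var}\Phi$ by the expected integral of $(\Phi(Q+w\delta_\theta)-\Phi(Q))^2$ against the intensity measure, whose density in $w$ is $w^{-1}e^{-w}$. Cauchy–Schwarz in $w$ and the Mecke formula then give
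$$\operatorname{Var}\Phi\le\mathbb E\sum_lQ_l(\partial_{Q_l}\Phi)^2.$$
The left side equals $\beta(\beta+1)\operatorname{Var}\Psi$. We also have
$$\partial_{Q_l}\Phi=\Psi-\mathbb E\Psi+\partial_{p_l}\Psi-\sum_mp_m\partial_{p_m}\Psi.$$
So the right side is at most $\beta\big(\operatorname{Var}\Psi+\mathbb E\sum_lp_l(\partial_{p_l}\Psi)^2\big)$. This proves (19).

**The inequality on the core.** Let $\epsilon=2\sqrt{3R/n}$, and let $\nu$ be $\mathcal L\otimes\mathrm{Leb}$ normalized on the box. Under $\nu$, the coordinates of $(y,b)$ are uniform and independent of $\tilde\mu$. Also $\tilde\mu(B_0)/\epsilon$ is Beta$(\alpha_0,1)$. Therefore $\tilde\mu/\epsilon$, completed to a probability measure at an extra point $\star$, has law $\mathrm{DP}(\alpha H|_{B_0}+\delta_\star)$.

Let $\Psi(\tilde\mu,y,b)=F(G^\flat)$. Changing $y$ or $b$ moves only the $k$ heavy atoms, at bounded speed. These derivatives of $\Psi$ are thus $O(|\nabla F|)$. For a weight $\tilde w_l=|u(\theta_l)|^2w_l$ of $\tilde\mu$,
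$$\partial_{\tilde w_l}\Psi=|u(\theta_l)|^{-2}\big(\partial_{w_l}F+O(|\nabla F|)\big),\qquad\text{so}\qquad\sum_l\tilde w_l(\partial_{\tilde w_l}\Psi)^2\le C\rho^{-2}|\nabla F|^2.$$
Tensorize (19) with the Poincaré inequality on an interval, and apply Lemma 2. This gives
$$\operatorname{Var}_\nu\Psi\le C(\epsilon\rho^{-2}+\epsilon^2)\,\mathbb E_\nu|\nabla F|^2(G^\flat)\le Cn\,\mathbb E_\nu V(G^\flat).$$

By (3), $L$ has bounded oscillation on $\mathcal C(\epsilon)$. So under $\Pi(\cdot\mid\mathcal C(\epsilon))$, the law of $(\tilde\mu,y,b)$ is within a constant factor of $\nu$. With $a=\mathbb E_\nu\Psi$, it follows that
$$\int_{\mathcal C(\epsilon)}(F(G^\flat)-a)^2d\Pi\le Cn\int_{\mathcal C(\epsilon)}V(G^\flat)\,d\Pi.$$

Finally, each weight of $G^\flat$ is at most $(1-n^{-2})^{-1}$ times the corresponding weight of $G$, and $p_G\le(1+n^{-2}\Lambda)\,p_{G^\flat}$. Hence $\pi_{G^\flat}\le2\pi_G$. By (8), both $(F(G^\flat)-F(G))^2$ and $V(G^\flat)$ are at most $2V(G)$. Substituting these bounds completes the proof. ∎
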